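\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\caO}{\mathcal{O}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Representation type of category $\caO^\frp$]{Jantzen coefficients and the representation type of category $\caO^\frp$}
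\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the representation type of every block of parabolic category $\caO$, for every complex semisimple Lie algebra. This completes the classification begun by Futorny--Nakano--Pollack, Boe--Nakano and Platt. The type depends only on two explicit integers, which arise as eigenvalues of a matrix of Jantzen coefficients.
\end{abstract}

\maketitle

%
\section{Introduction}
%

Let $\frp$ be a parabolic subalgebra of a complex semisimple Lie algebra $\frg$. Each block of the category $\caO^\frp$ \cite{R} is the module category of a finite dimensional algebra. By Drozd's theorem \cite{D}, it has finite, tame or wild representation type. The purpose of this paper is to decide which case occurs for every block.

The problem reduces to the categories $\caO(I,J)=\caO^\frp_\lambda$ with integral infinitesimal character. Here $I$ is the set of simple roots defining $\frp$, and $J$ is the set of simple roots orthogonal to the dominant weight $\lambda$. The case $I=\emptyset$ was solved by Futorny, Nakano and Pollack \cite{FNP}, with a second proof by Br\"ustle, K\"onig and Mazorchuk \cite{BKM}. Boe and Nakano \cite{BN} solved the case $I\cap J=\emptyset$. Platt treated $F_4$ and $G_2$ by computer \cite{P2}, obtained partial results in the classical types, and observed a connection with nilpotent orbits \cite{P1}. The semisimple cases can be read off from the work of Coulembier and Mazorchuk \cite{CM}. To our knowledge, the problem for arbitrary $I$ and $J$ has remained open.

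The difficulty is that the quiver of a block is given by leading coefficients of Kazhdan--Lusztig polynomials. Xiao \cite{X} met the same difficulty in the problem of block decomposition. His idea was to replace these numbers by the Jantzen coefficients $c(x,y)$ of \cite{XZ}, which are signed counts of reflections and behave well when $I$ and $J$ are interchanged. He showed that the positions of the nonzero coefficients determine the blocks. We carry this idea further and show that the values of the coefficients determine the representation type. The new observation is that self-dual projective modules give eigenvectors of the symmetric matrix $(c(x,y)+c(y,x))$, with an eigenvalue that can be computed inside the Weyl group. Combined with Koszul duality and the Tits form, this leaves only two families of algebras to consider.

Let $\Phi^+$ be the set of positive roots and $W$ the Weyl group. Let $\Phi_I^+$ be the set of positive roots in the span of $I$, and put
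\[
N_I=|\Phi_I^+|,\qquad f_I(x)=\prod_{\alpha\in\Phi_I^+}\langle x,\alpha\rangle .
\]
By Macdonald's theorem \cite{Mac}, the polynomial $f_I$ generates an irreducible $W$-module $E_I$. The sum of all reflections of $W$ is central, so it acts on $E_I$ by a scalar $\omega_I$. Define the \emph{defect} and the \emph{dual defect} of $\caO(I,J)$ by
\begin{equation}\label{defect}
d=\omega_I+N_I-N_J,\qquad d'=\omega_J+N_J-N_I .
\end{equation}

\bigskip
\noindent{\bf Main Theorem} (Theorem \ref{main}) Suppose that $\caO(I,J)\neq0$. Then $d,d'$ are nonnegative integers, and every block of $\caO(I,J)$ is
\begin{itemize}
\item[(1)] of finite type if $d\leq1$ or $(d,d')=(2,1)$;
\item[(2)] tame if $(d,d')=(3,1)$;
\item[(3)] wild otherwise.
\end{itemize}
A block with $n$ simple modules is not wild if and only if its weights can be numbered so that $c(x_i,x_j)=\epsilon^{i-j-1}$ for all $i>j$, where either $\epsilon=-1$, or $\epsilon=1$ and $n\leq4$. It is tame exactly when $\epsilon=1$ and $n=4$.
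\bigskip

We also find the algebra of each block that is not wild. Up to equivalence there is only one tame block. In the classical types, $\omega_I$ is given by contents of Young diagrams (\S6). In the exceptional types, it is read from the character table of $W$. Here are three examples.

\begin{example}
Let $\frg=\mathfrak{sl}(8,\bbC)$, let the Levi subalgebra have four diagonal blocks of size two, and let $\lambda=(3,2,2,2,1,1,1,1)$. The simple modules correspond to
\[
(3,1\mid2,1\mid2,1\mid2,1)
\]
and the three weights obtained by permuting its segments. Any two of them are related by a single reflection, which exchanges $3$ with $2$ and gives the coefficient $1$. So the category is one tame block. Here $(d,d')=(3,1)$.
\end{example}

\begin{example}
Let $\frg=\mathfrak{so}(4k+1,\bbC)$ with $k\geq2$, let the Levi subalgebra be $\mathfrak{gl}(2,\bbC)^k$, and let $\lambda=(1^k,0^k)$. There are $2^k$ weights, each segment being $(1,0)$ or $(0,-1)$. The two reflections that change a single segment contribute opposite signs and cancel. A change of two segments has coefficient $1$. Hence there are two blocks, distinguished by parity as in \cite{X}. For $k=2,3,4$ we have $(d,d')=(1,1),(3,1),(6,2)$. The blocks are of finite, tame and wild type respectively.
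\end{example}

\begin{example}
Let $\frg$ be of type $E_6$. Then $\caO(I,J)$ is tame exactly when $I$ has type $A_3$ and $J$ has type $A_3+A_1$ or $2A_2+A_1$ (see Example \ref{E6}).
\end{example}

Section 2 fixes notation and recalls the grading of a block. In section 3 we relate $d$ and $d'$ to Jantzen coefficients and to the grading. Section 4 describes the blocks with $d=1$ or $d'=1$. In section 5 we show that the blocks with $d,d'\geq2$ are wild, and prove the main theorem. Section 6 expresses the answer by partitions.

%
\section{Notations and definitions}
%

\subsection{General notations}
Fix a Cartan subalgebra $\frh$ of $\frg$, with roots $\Phi$, positive roots $\Phi^+$ and simple roots $\Delta$. Let $\rho$ be half the sum of $\Phi^+$. Write $\ell$, $\sgn$ and $w_0$ for the length function, the sign character and the longest element of $W$. A subset $I\subset\Delta$ determines a subsystem $\Phi_I$, a subgroup $W_I$ and a parabolic subalgebra $\frp$.

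Let $\lambda\in\frh^*$ satisfy $\langle\lambda,\alpha^\vee\rangle\in\bbZ^{\geq0}$ for all $\alpha\in\Delta$, with value $0$ exactly for $\alpha\in J$. Then $\caO(I,J)$ is the summand of $\caO^\frp$ whose simple modules $L(x)$, of highest weight $x-\rho$, are indexed by
\[
\Lambda=\{x\in W\lambda\mid \langle x,\alpha\rangle>0\ \mbox{for all}\ \alpha\in I\}.
\]
We always assume $\Lambda\neq\emptyset$. The map $w\mapsto w\lambda$ is a bijection from
\[
{}^IW^J=\{w\in W\mid \ell(awb)=\ell(a)+\ell(w)+\ell(b)\ \mbox{for all}\ a\in W_I,\ b\in W_J\}
\]
onto $\Lambda$. For $x\in\Lambda$, let $M(x)$ be the generalized Verma module with head $L(x)$, and let $P(x)$ be its projective cover in $\caO^\frp$. The weight $y$ is \emph{socular} if $L(y)$ lies in the socle of some $M(x)$.

\begin{remark}
The restriction to integral weights loses nothing. By \cite{So}, any block of $\caO$ is equivalent to an integral block for its integral root system, compatibly with the labelling of simple modules by the integral Weyl group. If the block meets $\caO^\frp$, the elements of $I$ are simple roots of that system. Since $\caO^\frp$ is a Serre subcategory of $\caO$, the equivalence restricts to the parabolic categories.
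\end{remark}

\subsection{The graded algebra of a block}
Fix a block of $\caO(I,J)$, with set of weights $X\subset\Lambda$ and basic algebra $A$. We identify the block with the category of finite dimensional left $A$-modules, so that $P(x)=Ae_x$. We use the following known results.

\begin{theorem}\label{known}
\
\begin{itemize}
\item[(1)] {\rm\cite{BGS,B}} The algebra $A$ has a Koszul grading. In particular, it is generated by $A_1$ over $A_0=\bigoplus_x\bbC e_x$, with quadratic relations. Its quadratic dual $A^!$ is the basic algebra of a block of $\caO(J,-w_0I)$.
\item[(2)] {\rm\cite{ADL,Ma}} With this grading, $A$ is a graded quasi-hereditary algebra with standard modules $M(x)$, and the duality $M\mapsto M^\vee$ of $\caO^\frp$ has a graded lift. Place the heads of $P(x)$ and $M(x)$ in degree $0$. Then the kernel of $P(x)\to M(x)$ is generated in degree $1$.
\item[(3)] {\rm\cite{I}, \cite[\S9.14]{H}} If $y$ is socular, then $P(y)^\vee\simeq P(y)$ as ungraded modules.
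\end{itemize}
\end{theorem}

By (1), the gradings of $A$, $P(x)$ and $M(x)$ give their radical filtrations. Put
\[
m_{xy}(v)=\sum_k\dim(e_yM(x)_k)\,v^k,\qquad h_{zy}(v)=\sum_k\dim(e_zA_ke_y)\,v^k .
\]
The matrix $D(v)=(m_{xy})$ is unitriangular. Write $H(v)=(h_{zy})=\sum_kH_kv^k$. Graded BGG reciprocity, which follows from (2), says that
\begin{equation}\label{BGG}
H(v)=D(v)^TD(v),\qquad\mbox{that is,}\qquad h_{zy}=\sum_xm_{xz}m_{xy}.
\end{equation}

\subsection{The graph of a block}
Let $\Gamma$ be the graph with vertex set $X$ and adjacency matrix $H_1$. Thus $x$ and $y$ are joined by $\mu(x,y)=\dim\Ext^1(L(x),L(y))$ edges, and $\Gamma$ is connected. By (\ref{BGG}), $\mu(x,y)$ is the coefficient of $v$ in $m_{xy}+m_{yx}$. So $\Gamma$ has no loops, and we may orient an edge as $x\to y$ when $v$ occurs in $m_{xy}$. In this case $y$ is a \emph{lower neighbour} of $x$, and $x$ is an \emph{upper neighbour} of $y$. A path that follows the orientation is \emph{descending}. Write $y\preceq x$ if there is a descending path from $x$ to $y$. This is a partial order.

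\begin{lemma}\label{paths}
The coefficient of $v^k$ in $m_{xy}$ is at most the number of descending paths of length $k$ from $x$ to $y$.
\end{lemma}

\begin{proof}
This is clear when $x=y$ or $k=0$. Suppose $x\neq y$. Theorem \ref{known}(2) gives an exact sequence
\[
\bigoplus_{z\to y}P(z)^{\oplus\mu(z,y)}\longrightarrow P(y)\longrightarrow M(y)\longrightarrow0,
\]
where $z$ runs over the upper neighbours of $y$ and the first map has degree $1$. Apply $\Hom(-,M(x)^\vee)$. Since $\Hom(M(y),M(x)^\vee)=0$, we obtain
\[
m_{xy}\leq v\sum_{z\to y}\mu(z,y)\,m_{xz}
\]
coefficientwise. The lemma follows by induction on $k$.
\end{proof}

\begin{lemma}\label{selfdual}
Let $y$ be socular, and let $t$ be the top degree of $P(y)$.
\begin{itemize}
\item[(1)] The socle of $P(y)$ is $P(y)_t\simeq L(y)$, and $h_{zy}(v)=v^th_{zy}(v^{-1})$ for all $z$.
\item[(2)] There is $x\in X$ such that $h_{xy}=m_{xy}=v^{t/2}$, and $z\preceq x$ whenever $h_{zy}\neq0$.
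\end{itemize}
\end{lemma}

\begin{proof}
The grading of an indecomposable module is unique up to shift. So (1) follows from Theorem \ref{known}(3).

By Lemma \ref{paths} and reciprocity, $A$ is quasi-hereditary for the order $\preceq$, with the same standard modules. The module $P(y)$ is indecomposable and self-dual, and has a standard filtration. It is therefore an indecomposable tilting module. By \cite{Ri}, there is $x$ such that $L(x)$ occurs once in $P(y)$ and every composition factor $L(z)$ satisfies $z\preceq x$. Now (1) gives $h_{xy}=v^{t/2}$. A nonzero term $m_{zx}m_{zy}$ of $h_{xy}$ requires both $x\preceq z$ and $z\preceq x$. Hence $h_{xy}=m_{xy}$.
\end{proof}

%
\section{Jantzen coefficients and defects}
%

In this section we show that $d$ and $-d'$ are eigenvalues of the symmetrized Jantzen matrix. We deduce that $d$ and $d'$ control the gradings of $A$ and $A^!$.

\subsection{Jantzen coefficients}
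For $x,y\in\Lambda$, put
\[
R(x,y)=\{(\beta,a)\in(\Phi^+\backslash\Phi_I)\times W_I\mid \langle x,\beta\rangle\neq0,\ as_\beta x=y\}.
\]

\begin{definition}[\cite{XZ}]
The \emph{Jantzen coefficient} $c(x,y)$ is the sum of $\sgn(a)$ over the pairs $(\beta,a)\in R(x,y)$ with $\langle x,\beta\rangle>0$.
\end{definition}

These are the coefficients in Jantzen's sum formula \cite{J}. We need the version of that formula for the radical filtration, due to Hu and Xiao, and Xiao's description of the blocks.

\begin{theorem}\label{sum}
\
\begin{itemize}
\item[(1)] {\rm\cite{HX}} For $x\in\Lambda$, one has
\[
\sum_{i>0}\ch\Rad^iM(x)=\sum_{y\in\Lambda}c(x,y)\ch M(y).
\]
\item[(2)] {\rm\cite[\S3]{X}} The blocks of $\caO(I,J)$ correspond to the classes of the equivalence relation on $\Lambda$ generated by $c(x,y)\neq0$.
\end{itemize}
\end{theorem}

Let $C=(c(x,y))_{x,y\in X}$ and $S=C+C^T$. By (1), the matrix $C$ is strictly triangular for the usual order on weights. Writing a dot for the derivative in $v$, we can restate (1) as
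\begin{equation}\label{derivative}
\dot D(1)=C\,D(1).
\end{equation}

Choose a dominant integral weight $\lambda'$ with stabilizer $W_I$. The weights of $\caO(J,I)$ are the $w^{-1}\lambda'$ with $w\in{}^IW^J$. Denote its Jantzen coefficients by $c'$. The next lemma is the dual invariance of \cite{XZ}. We include the proof to fix the sign.

\begin{lemma}\label{dual}
For $w,u\in{}^IW^J$, one has
\[
c'(w^{-1}\lambda',u^{-1}\lambda')=-\sgn(w)\sgn(u)\,c(w\lambda,u\lambda).
\]
\end{lemma}

\begin{proof}
The number $c(w\lambda,u\lambda)$ is the sum of $\sgn(a)$ over the triples $(\beta,a,b)\in\Phi\times W_I\times W_J$ with
\[
\langle\lambda',\beta\rangle>0,\qquad\langle w\lambda,\beta\rangle>0,\qquad as_\beta w=ub.
\]
In terms of $\gamma=w^{-1}\beta$, these conditions read
\[
\langle w^{-1}\lambda',\gamma\rangle>0,\qquad\langle\lambda,\gamma\rangle>0,\qquad bs_\gamma w^{-1}=u^{-1}a.
\]
So $c'(w^{-1}\lambda',u^{-1}\lambda')$ is the sum of $\sgn(b)$ over the same triples. Finally, $\sgn(a)\sgn(b)=-\sgn(w)\sgn(u)$.
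\end{proof}

\subsection{Eigenvectors}
Define vectors $f$ and $f'$, indexed by $X$, by
\[
f(w\lambda)=f_I(w\lambda),\qquad f'(w\lambda)=\sgn(w)f_J(w^{-1}\lambda')\qquad(w\in{}^IW^J).
\]
All entries of $f$ are positive, and all entries of $f'$ are nonzero.

\begin{prop}\label{eigen}
One has $Sf=d\,f$ and $Sf'=-d'f'$.
\end{prop}

\begin{proof}
The map $(\beta,a)\mapsto(a\beta,a^{-1})$ is a bijection from $R(x,y)$ to $R(y,x)$, and $\langle y,a\beta\rangle=-\langle x,\beta\rangle$. Therefore
\[
c(x,y)+c(y,x)=\sum_{(\beta,a)\in R(x,y)}\sgn(a).
\]
Fix $x\in X$. By definition,
\[
\omega_If_I(x)=\sum_{\beta\in\Phi^+}f_I(s_\beta x).
\]
The polynomial $f_I$ is alternating under $W_I$, so the roots of $\Phi_I^+$ contribute $-N_If_I(x)$. There are $N_J$ positive roots orthogonal to $x$, and none lies in $\Phi_I$. They contribute $N_Jf_I(x)$. For any other $\beta$, either $f_I(s_\beta x)=0$, or there is a unique $a\in W_I$ with $y=as_\beta x\in\Lambda$. In the latter case $f_I(s_\beta x)=\sgn(a)f_I(y)$. Hence
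\[
(\omega_I+N_I-N_J)f_I(x)=\sum_{y\in\Lambda}\bigl(c(x,y)+c(y,x)\bigr)f_I(y).
\]
Only $y\in X$ contribute, by Theorem \ref{sum}(2). This proves the first formula. The second follows from the same identity for $\caO(J,I)$ and Lemma \ref{dual}.
\end{proof}

\begin{theorem}\label{length}
If $y$ is socular, then $P(y)$ has top degree $2d$. Every polynomial $m_{xz}$ has degree at most $d$. The algebras $A$ and $A^!$ have top degrees $2d$ and $2d'$, and $d,d'\in\bbZ^{\geq0}$.
\end{theorem}

\begin{proof}
By (\ref{BGG}) and (\ref{derivative}),
\[
H(1)=D(1)^TD(1),\qquad\dot H(1)=D(1)^TS\,D(1).
\]
Let $t$ be the top degree of $P(y)$. By Lemma \ref{selfdual}(1), the $y$-column of $\dot H(1)$ is $t/2$ times that of $H(1)$. Since $D(1)$ is invertible, its $y$-column $p$ satisfies $Sp=(t/2)p$. The vector $p$ is nonzero and nonnegative, so it is not orthogonal to $f$. As $S$ is symmetric, Proposition \ref{eigen} forces $t/2=d$. Socular weights exist, so Lemma \ref{selfdual}(2) gives $d\in\bbZ^{\geq0}$.

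Let $k$ be the top degree of $M(x)$, and let $L(y)$ occur in that degree. Then $y$ is socular. By (\ref{BGG}), $v^{2k}$ occurs in $h_{yy}$, whence $k\leq d$. Another use of (\ref{BGG}) shows that $A$ has top degree $2d$. The same applies to $A^!$, because $\caO(J,-w_0I)$ has defect $d'$.
\end{proof}

In particular, the conditions $d=0$, $d'=0$ and $A\simeq\bbC$ are equivalent.

\begin{remark}
The graded length of the self-dual projective modules was known in terms of Lusztig's $\mathbf a$-function; see \cite{MS} for regular weights and \cite{CM} in general. In that language, $\omega_I+N_I=\mathbf a(w_0w_I)$, where $w_I$ is the longest element of $W_I$. We do not use this identity.
\end{remark}

%
\section{Blocks of defect one and their duals}
%

For $n\geq2$, consider the quiver with vertices $1,\ldots,n$, with an arrow $a_i$ from $i$ to $i+1$ and an arrow $b_i$ from $i+1$ to $i$ for $1\leq i<n$. We compose arrows from right to left. Let $K_n^+$ be its path algebra modulo
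\[
a_ib_i=b_{i+1}a_{i+1}\quad(1\leq i\leq n-2),\qquad a_{n-1}b_{n-1}=0.
\]
This is the Auslander algebra of $\bbC[t]/(t^n)$. Let $K_n^-$ be the quotient of $K_n^+$ by all $a_{i+1}a_i$ and $b_ib_{i+1}$. Both families occur in \cite{BN}.

The orthogonal complement of the relations of $K_n^-$ is spanned by $b_1a_1$ and the elements $a_ib_i+b_{i+1}a_{i+1}$. Reversing the numbering and changing the signs of some arrows, we obtain
\begin{equation}\label{Kdual}
(K_n^-)^!\simeq K_n^+ .
\end{equation}

\begin{lemma}\label{one}
Let $n=|X|$. If $d=1$, then $A\simeq K_n^-$. Moreover, $X$ can be numbered so that $M(x_1)$ is simple and $\Rad M(x_i)\simeq L(x_{i-1})$ for $i>1$. If $d'=1$, then $A\simeq K_n^+$.
\end{lemma}

\begin{proof}
Suppose $d=1$. By Theorem \ref{length}, every $M(x)$ lives in degrees $0$ and $1$. So any $y$ with an upper neighbour is socular, and $P(y)_2\simeq L(y)$. On the other hand, (\ref{BGG}) gives
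\[
\dim P(y)_2=\sum_{x\to y}\mu(x,y)\dim M(x)_1 .
\]
Hence $y$ has exactly one upper neighbour $x$, the edge between them is simple, and $y$ is the only lower neighbour of $x$. Since $\Gamma$ is connected and has no oriented cycles, it is a descending path $x_n\to\cdots\to x_1$. This proves the assertion about $M(x_i)$.

Identify $x_i$ with $i$, and choose arrows $a_i,b_i$. By (\ref{BGG}), the space $e_jA_2e_i$ has dimension $1$ if $i=j<n$ and is zero otherwise. For $1<i<n$, neither $a_i$ nor $b_{i-1}$ lies in the socle of $P(x_i)$. So $b_ia_i$ and $a_{i-1}b_{i-1}$ are both nonzero, and they are proportional. Rescaling $b_2,b_3,\ldots$ in turn makes them equal. We have now found all relations of degree $2$. Since $A$ is quadratic, $A\simeq K_n^-$.

If $d'=1$, apply this to $A^!$ and use (\ref{Kdual}).
\end{proof}

\begin{lemma}\label{types}
The algebra $K_n^-$ has finite type. The algebra $K_n^+$ has top degree $2(n-1)$. It has finite type for $n\leq3$, is tame for $n=4$, and is wild for $n\geq5$.
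\end{lemma}

\begin{proof}
The algebra $K_n^-$ is a quotient of the Brauer tree algebra of a line with $n$ edges, which has finite type.

Now take $\frg=\mathfrak{sl}(n,\bbC)$, $I=\emptyset$ and $J$ of type $A_{n-2}$. There are $n$ weights, and any two are related by exactly one reflection. So there is one block, and all off-diagonal entries of $S$ equal $1$. The eigenvalues of $S$ are $n-1$ and $-1$. Proposition \ref{eigen} gives $(d,d')=(n-1,1)$. Hence this block has algebra $K_n^+$, and its top degree is $2(n-1)$. Its representation type was shown to be as stated in \cite{FNP,BKM}.
\end{proof}

Combining these lemmas with Theorem \ref{length} and (\ref{Kdual}), we get the following.

\begin{prop}\label{small}
If $d=1$, then $A\simeq K^-_{d'+1}$. If $d'=1$, then $A\simeq K^+_{d+1}$.
\end{prop}

%
\section{Wild blocks}
%

Most of this section is devoted to the next result.

\begin{prop}\label{wild}
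If $d\geq2$ and $d'\geq2$, then $A$ is wild.
\end{prop}

We first show that the graph of a block that is not wild is a cycle or a tree. We then exclude both possibilities.

\subsection{Two necessary conditions}
We use a theorem of de la Pe\~na \cite{Pe}: if a finite dimensional algebra is not wild and its quiver has no oriented cycles, then its Tits form is nonnegative on nonnegative integer vectors.

\begin{lemma}\label{tits}
Suppose that $A$ is not wild.
\begin{itemize}
\item[(1)] $\Gamma$ is a Dynkin diagram of type $A$, $D$, $E$ or an extended Dynkin diagram of one of these types.
\item[(2)] If $\delta$ is a positive integer vector with $H_1\delta=2\delta$, then $(H_2\delta)_y\leq2\delta_y$ for all $y\in X$.
\end{itemize}
\end{lemma}

\begin{proof}
The graded $A$-modules concentrated in degrees $0,1,2$ are the modules over a finite dimensional algebra $B$. The quiver of $B$ has vertex set $X\times\{0,1,2\}$, with $\mu(x,y)$ arrows from $(x,i)$ to $(y,i+1)$. There are $(H_1^2-H_2)_{xy}$ independent relations from $(x,0)$ to $(y,2)$, and no others.

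Forgetting the grading preserves indecomposability, and it identifies two indecomposable graded modules only if they differ by a shift \cite{GG}. If $B$ were wild, there would be a representation embedding of the modules over $\bbC\langle s,t\rangle$ into the $B$-modules. The nonzero modules in its image have proportional dimension vectors, so none is a nontrivial shift of another. Thus $A$ would be wild. We conclude that the Tits form of $B$,
\[
q(u_0,u_1,u_2)=\sum_{i=0}^2u_i^Tu_i-u_0^TH_1u_1-u_1^TH_1u_2+u_0^T(H_1^2-H_2)u_2,
\]
is nonnegative on nonnegative integer vectors.

The inequality $q(u,u,0)\geq0$ extends by homogeneity and continuity to nonnegative real vectors $u$. By the Perron--Frobenius theorem, $H_1$ has spectral radius at most $2$. This is equivalent to (1).

For (2), let $\varepsilon_y$ be the unit vector at $y$. For every positive integer $k$,
\[
0\leq q(k\delta,k\delta,\varepsilon_y)=1+k\bigl(2\delta_y-(H_2\delta)_y\bigr).
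\]
Now let $k$ grow.
\end{proof}

\subsection{Cycles}
We regard a double edge as a cycle of length two. The following lemma is related to the criterion of Boe and Nakano \cite{BN} for quivers containing a diamond.

\begin{lemma}\label{cycle}
If $\Gamma$ is a cycle and $d\geq2$, then $A$ is wild.
\end{lemma}

\begin{proof}
Suppose not. Choose $y$ with no lower neighbour. Then $M(y)=L(y)$, so $y$ is socular. Both edges at $y$ come from upper neighbours, so $\dim e_yA_2e_y\geq2$ by (\ref{BGG}). Lemma \ref{tits}(2) with $\delta=(1,\ldots,1)$ gives $\dim A_2e_y\leq2$. Hence $A_2e_y=e_yA_2e_y$.

Since $A$ is generated in degree $1$, it follows that $A_{2k}e_y=e_yA_{2k}e_y$ and $A_{2k+1}e_y=A_1e_yA_{2k}e_y$ for all $k$. So every composition factor of $P(y)$ already occurs in degree $0$ or $1$. But by Lemma \ref{selfdual}(2) and Theorem \ref{length}, some factor occurs only in degree $d\geq2$. This is a contradiction.
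\end{proof}

\subsection{Trees}
In this subsection $\Gamma$ is a tree. Suppose that $x,y\in X$ have distance $l$. The geodesic from $x$ to $y$ is then the only path of length $l$ between them, so it spans $e_yA_le_x$. Call it \emph{live} if this space is nonzero. Since the relations of $A$ are quadratic, a geodesic is live if and only if all its subpaths of length two are live. Since $H(v)$ is symmetric, the reverse of a live geodesic is live.

\begin{lemma}\label{tree}
\
\begin{itemize}
\item[(1)] If the geodesic from $x$ to $y$ is descending and live, of length $l$, then $m_{xy}=v^l$. Otherwise $m_{xy}=0$.
\item[(2)] If a live descending geodesic from $x$ to $y$ cannot be continued beyond $y$ as a live descending geodesic, then $y$ is socular.
\item[(3)] If $y$ is socular, there is a live descending geodesic
\[
y_d\to y_{d-1}\to\cdots\to y_0=y
\]
which contains every live descending geodesic ending at $y$.
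\end{itemize}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{paths}, $m_{xy}=0$ unless the geodesic is descending, and in that case $m_{xy}\in\{0,v^l\}$. Suppose it is descending. A nonzero term $m_{zx}m_{zy}$ of $h_{yx}$ with $z\neq x$ has $z\succ x$, so its degree exceeds $l$. Hence $v^l$ has the same coefficient in $m_{xy}$ as in $h_{yx}$.

(2) By (1), $e_yM(x)_l\neq0$, while $e_zM(x)_{l+1}=0$ for every neighbour $z$ of $y$. So $A_1$ kills $e_yM(x)_l$.

(3) Take $x$ as in Lemma \ref{selfdual}(2). Then $m_{xy}=v^d$, so the geodesic from $x$ to $y$ is descending and live, of length $d$. If $m_{zy}\neq0$, then $y\preceq z\preceq x$. Since $\Gamma$ is a tree, $z$ lies on this geodesic.
\end{proof}

We call the geodesic in (3) the \emph{spine} of $y$. Self-duality leaves very little room for descending paths that leave a spine.

\begin{lemma}\label{branch}
Let $y_d\to\cdots\to y_0$ be the spine of a socular weight $y$. Let $y_j\to z_1\to\cdots\to z_l$ be a live descending geodesic, with $l\geq1$ and $z_1$ not on the spine. Then $j=d-1$ and $l=1$, and the geodesic $y_d\to y_{d-1}\to z_1$ is not live.
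\end{lemma}

\begin{proof}
Put $z=z_l$. By (\ref{BGG}) and Lemma \ref{tree},
\[
h_{zy}=\sum_{i=0}^dv^i\,m_{y_iz}.
\]
The terms with $i<j$ vanish, since the geodesic from $y_i$ to $z$ is not descending. For $i\geq j$ this geodesic is descending, of length $i-j+l$.

Suppose that $j=d$, or that $y_{j+1}\to y_j\to z_1$ is live. Then all these descending geodesics are live, and
\[
h_{zy}=v^{j+l}\bigl(1+v^2+\cdots+v^{2(d-j)}\bigr).
\]
The exponents are symmetric about $d+l$. However, Lemma \ref{selfdual}(1) and Theorem \ref{length} say that they are symmetric about $d$.

So $j<d$ and $y_{j+1}\to y_j\to z_1$ is not live. Now $h_{zy}=v^{j+l}$, and symmetry gives $j+l=d$. The same argument for the single edge $y_j\to z_1$ gives $j+1=d$.
\end{proof}

\begin{lemma}\label{line}
Suppose that $\Gamma$ is a tree, $d\geq2$ and $A$ is not wild. Then $\Gamma$ consists of a single spine.
\end{lemma}

\begin{proof}
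Since $d-1\neq0$, Lemma \ref{branch} shows that socular weights have no lower neighbours. Fix a socular weight $y$ with spine $y_d\to\cdots\to y_0$.

Suppose first that a vertex of the spine has a lower neighbour $z$ off the spine. By Lemma \ref{branch}, this vertex is $y_{d-1}$, and the edge $y_{d-1}\to z$ has no live descending continuation. So $z$ is socular by Lemma \ref{tree}(2). Its spine $z_d\to\cdots\to z_0$ has $z_1=y_{d-1}$. Now $y_{d-2}$ is a lower neighbour of $z_1$ off the spine of $z$. Lemma \ref{branch}, applied to $z$, gives $d=2$.

The geodesic $z_2\to y_1\to z$ is live and $y_2\to y_1\to z$ is not, so $z_2\neq y_2$. Thus $y_1$ has four distinct neighbours $y,z,y_2,z_2$. By Lemma \ref{tits}(1), $\Gamma$ is the extended diagram $\widetilde D_4$ with centre $y_1$. Let $\delta$ be $2$ at the centre and $1$ at the leaves. By (\ref{BGG}), each of $L(y)$, $L(z)$ and $L(y_2)$ occurs in $P(y)_2$. Hence $(H_2\delta)_y\geq3>2\delta_y$, contrary to Lemma \ref{tits}(2).

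Therefore the spine contains all lower neighbours of its vertices. Let $u$ be an upper neighbour of some $y_j$. Continue $u\to y_j$ as a live descending geodesic for as long as possible. Its end point lies on the spine, and is socular by Lemma \ref{tree}(2). It has no lower neighbour, so it is $y$. By Lemma \ref{tree}(3), $u$ lies on the spine. As $\Gamma$ is connected, the lemma follows.
\end{proof}

\subsection{The proof of Proposition \ref{wild}}
Suppose that $d\geq2$ and $A$ is not wild. By Lemma \ref{tits}(1) and Lemma \ref{cycle}, $\Gamma$ is a tree. By Lemma \ref{line}, every geodesic of length two is live in $A$. The algebra $A^!$ has the same underlying graph, and each of these geodesics is a relation in $A^!$. On the other hand, $A^!$ is the algebra of a block of defect $d'$. So it has a live geodesic of length $d'$, by Lemma \ref{tree}(3). Hence $d'\leq1$. \qed

\subsection{The classification}

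\begin{theorem}\label{main}
Let $A$ be the basic algebra of a block of $\caO(I,J)$ with $n$ simple modules. Let $d,d'$ be given by {\rm(\ref{defect})}.
\begin{itemize}
\item[(1)] If $d=0$ or $d'=0$, then $d=d'=0$ and $A\simeq\bbC$.
\item[(2)] If $d=1$, then $A\simeq K^-_{d'+1}$, which has finite type.
\item[(3)] If $d'=1$, then $A\simeq K^+_{d+1}$. It has finite type for $d\leq2$, is tame for $d=3$, and is wild for $d\geq4$.
\item[(4)] If $d,d'\geq2$, then $A$ is wild.
\item[(5)] Suppose $n\geq2$. Then $d=1$ $($resp. $d'=1)$ if and only if the weights of the block can be numbered so that
\[
c(x_i,x_j)=\epsilon^{i-j-1}\quad\mbox{for all}\ i>j,
\]
with $\epsilon=-1$ $($resp. $\epsilon=1)$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (1) follows from Theorem \ref{length}. Parts (2) and (3) follow from Proposition \ref{small} and Lemma \ref{types}. Part (4) is Proposition \ref{wild}. It remains to prove (5).

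If $d=1$, use the numbering of Lemma \ref{one}. Then, for $i>1$,
\[
\sum_{k>0}\ch\Rad^kM(x_i)=\ch L(x_{i-1})=\sum_{j<i}(-1)^{i-j-1}\ch M(x_j).
\]
If $d'=1$, then $\Gamma$ is a path with $d+1$ vertices by (3). By Lemma \ref{tree}(3), it is a spine $x_n\to\cdots\to x_1$. So $m_{x_ix_j}=v^{i-j}$ for $i\geq j$, and
\[
\sum_{k>0}\ch\Rad^kM(x_i)=\sum_{j<i}(i-j)\ch L(x_j)=\sum_{j<i}\ch M(x_j).
\]
In both cases Theorem \ref{sum}(1) gives the stated coefficients.

Conversely, suppose that the coefficients have the stated form. Then $S=\epsilon(uu^T-1)$, where $u=(\epsilon,\epsilon^2,\ldots,\epsilon^n)^T$. Its eigenvalues are $\epsilon(n-1)$ and $-\epsilon$. By Proposition \ref{eigen}, both $d\geq0$ and $-d'\leq0$ are eigenvalues. So $d=1$ if $\epsilon=-1$, and $d'=1$ if $\epsilon=1$.
\end{proof}

The next corollary is immediate.

\begin{cor}
All blocks of $\caO(I,J)$ have the same representation type. If $\min\{d,d'\}=1$, they are all equivalent, and their number is $|{}^IW^J|/(d+d')$. A block is wild as soon as it contains distinct weights $x,y$ with $c(x,y)+c(y,x)\neq\pm1$.
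\end{cor}

%
\section{Representation type and partitions}
%

We finish by making the two defects explicit. The condition $\caO(I,J)\neq0$ was determined by Platt \cite{P3}; see also \cite[\S8]{X}. It holds if and only if the regular nilpotent elements of the Levi subalgebra of $I$ lie in the closure of the Richardson orbit of $J$.

\subsection{Classical types}
For a partition $\pi$, put
\[
n(\pi)=\sum_i(i-1)\pi_i,\qquad\ct(\pi)=n(\pi^t)-n(\pi).
\]
Thus $\ct(\pi)$ is the sum of the contents of the boxes of $\pi$.

Let $n_1,\ldots,n_s$ be the sizes of the general linear blocks of the Levi subalgebra of $I$, including those of size $1$. In types $B$, $C$ and $D$, let $m\geq0$ be the rank of the remaining orthogonal or symplectic factor. Form a list containing $0,1,\ldots,n_i-1$ for each $i$. Append $1,3,\ldots,2m-1$ in types $B$ and $C$, and $0,2,\ldots,2m-2$ in type $D$. Let $r_k$ be the number of entries equal to $k$, and set
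\[
\xi=(r_0,r_2,r_4,\ldots),\qquad\eta=(r_1,r_3,r_5,\ldots).
\]

\begin{prop}\label{contents}
One has
\[
\omega_I=\begin{cases}
\ct(r_0,r_1,r_2,\ldots)&\mbox{in type}\ A,\\
2\ct(\xi)+2\ct(\eta)+|\xi|-|\eta|&\mbox{in types}\ B,\ C,\\
2\ct(\xi)+2\ct(\eta)&\mbox{in type}\ D.
\end{cases}
\]
\end{prop}

\begin{proof}
This is a standard computation with Macdonald representations \cite[Chapter 5]{GP}. In type $A$, the polynomial $f_I$ is a product of Vandermonde determinants. It generates the Specht module of $(r_0,r_1,\ldots)$, on which the sum of the transpositions acts by the content sum.

In the other types, work with the group of all signed permutations. Up to a scalar, $f_I$ is the alternating sum over $W_I$ of a monomial whose exponents form the above list. The translates of this monomial span the Young module of the bipartition $(\xi,\eta)$. By Young's rule, each constituent is labelled by a pair $(\xi',\eta')$ with $\xi'\unrhd\xi$ and $\eta'\unrhd\eta$. It first occurs in the polynomial ring in degree $2n(\xi')+2n(\eta')+|\eta'|$. This is less than $\deg f_I$ unless $(\xi',\eta')=(\xi,\eta)$. By \cite{Mac}, the module generated by $f_I$ is irreducible and does not occur in lower degree. So its label is $(\xi,\eta)$. On this module the sum of the reflections in the roots $e_i\pm e_j$ acts by $2\ct(\xi)+2\ct(\eta)$, and the sum of the sign changes acts by $|\xi|-|\eta|$.
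\end{proof}

In type $A$ the result takes a pictorial form. Let $\pi_I$ be the partition with parts $n_1,\ldots,n_s$. Then $\caO(I,J)\neq0$ if and only if $\pi_I\unlhd\pi_J^t$.

\begin{cor}
Let $\frg=\mathfrak{sl}(n,\bbC)$ and $\pi_I\unlhd\pi_J^t$.
\begin{itemize}
\item[(1)] $\caO(I,J)$ has finite type if and only if $\pi_I=\pi_J^t$, or $\pi_I$ is obtained from $\pi_J^t$ by moving one box either to the next row, or two rows down and one column to the left.
\item[(2)] $\caO(I,J)$ is tame if and only if $\pi_I$ is obtained from $\pi_J^t$ by moving one box three rows down and one column to the left.
\end{itemize}
\end{cor}

\begin{proof}
We have $N_I=n(\pi_I^t)$, and $\omega_I=\ct(\pi_I^t)$ by Proposition \ref{contents}. Hence
\[
d=n(\pi_I)-n(\pi_J^t)=\sum_{k\geq1}\sum_{i\leq k}\bigl((\pi_J^t)_i-(\pi_I)_i\bigr).
\]
Each inner sum is nonnegative. So $d=0$ means $\pi_I=\pi_J^t$, and $d=1$ means that one box moves to the next row. By transposition, $d'=1$ means that one box moves one column to the left. In that case $d$ is the number of rows by which it falls. Now apply Theorem \ref{main}.
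\end{proof}

\subsection{Exceptional types}
If $\chi_I$ is the character of $E_I$, then
\[
\omega_I=\sum_{\beta\in\Phi^+}\chi_I(s_\beta)/\chi_I(1).
\]
So the tables in \cite{GP} suffice to apply Theorem \ref{main}.

\begin{example}\label{E6}
In type $E_6$ the values are as follows.
\[
\begin{array}{l|rr||l|rr}
I&N_I&\omega_I&I&N_I&\omega_I\\ \hline
\emptyset&0&36&A_3+A_1,\ 2A_2+A_1&7&0\\
A_1&1&24&A_4&10&-4\\
2A_1&2&18&A_4+A_1&11&-6\\
3A_1,\ A_2&3&12&D_4&12&-6\\
A_2+A_1&4&9&A_5&15&-12\\
A_2+2A_1&5&6&D_5&20&-18\\
2A_2&6&6&E_6&36&-36\\
A_3&6&4&&&
\end{array}
\]
A tame category has $\omega_I+\omega_J=d+d'=4$, which forces $\{\omega_I,\omega_J\}=\{4,0\}$. The condition $d=3$ then says that $I$ has type $A_3$ and $N_J=7$. For such $J$ the Richardson orbit has dimension $58$, so it is the orbit $D_4(a_1)$. Its closure contains the orbit $A_3$. Hence these categories are nonzero, and they are the only tame ones.
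\end{example}

\begin{thebibliography}{BKM}

\bibitem[ADL]{ADL} I. \'Agoston, V. Dlab and E. Luk\'acs, Quasi-hereditary extension algebras, Algebr. Represent. Theory 6 (2003), 97--117.

\bibitem[B]{B} E. Backelin, Koszul duality for parabolic and singular category $\caO$, Represent. Theory 3 (1999), 139--152.

\bibitem[BGS]{BGS} A. Beilinson, V. Ginzburg and W. Soergel, Koszul duality patterns in representation theory, J. Amer. Math. Soc. 9 (1996), 473--527.

\bibitem[BN]{BN} B. D. Boe and D. K. Nakano, Representation type of the blocks of category $\caO_S$, Adv. Math. 196 (2005), 193--256.

\bibitem[BKM]{BKM} Th. Br\"ustle, S. K\"onig and V. Mazorchuk, The coinvariant algebra and representation types of blocks of category $\caO$, Bull. London Math. Soc. 33 (2001), 669--681.

\bibitem[CM]{CM} K. Coulembier and V. Mazorchuk, Some homological properties of category $\caO$, IV, Forum Math. 29 (2017), 1083--1124.

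\bibitem[D]{D} Yu. A. Drozd, Tame and wild matrix problems, in: Representation theory II, Lecture Notes in Math. 832, Springer, 1980, 242--258.

\bibitem[FNP]{FNP} V. Futorny, D. K. Nakano and R. D. Pollack, Representation type of the blocks of category $\caO$, Q. J. Math. 52 (2001), 285--305.

\bibitem[GP]{GP} M. Geck and G. Pfeiffer, Characters of finite Coxeter groups and Iwahori--Hecke algebras, Oxford Univ. Press, 2000.

\bibitem[GG]{GG} R. Gordon and E. L. Green, Graded Artin algebras, J. Algebra 76 (1982), 111--137.

\bibitem[HX]{HX} J. Hu and W. Xiao, On radical filtrations of parabolic Verma modules, Math. Res. Lett. 30 (2023).

\bibitem[H]{H} J. E. Humphreys, Representations of semisimple Lie algebras in the BGG category $\caO$, Grad. Stud. Math. 94, Amer. Math. Soc., 2008.

\bibitem[I]{I} R. S. Irving, Projective modules in the category $\caO_S$: self-duality, Trans. Amer. Math. Soc. 291 (1985), 701--732.

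\bibitem[J]{J} J. C. Jantzen, Kontravariante Formen auf induzierten Darstellungen halbeinfacher Lie-Algebren, Math. Ann. 226 (1977), 53--65.

\bibitem[Mac]{Mac} I. G. Macdonald, Some irreducible representations of Weyl groups, Bull. London Math. Soc. 4 (1972), 148--150.

\bibitem[Ma]{Ma} V. Mazorchuk, Applications of the category of linear complexes of tilting modules associated with the category $\caO$, Algebr. Represent. Theory 12 (2009), 489--512.

\bibitem[MS]{MS} V. Mazorchuk and C. Stroppel, Projective-injective modules, Serre functors and symmetric algebras, J. Reine Angew. Math. 616 (2008), 131--165.

\bibitem[Pe]{Pe} J. A. de la Pe\~na, On the dimension of the module-varieties of tame and wild algebras, Comm. Algebra 19 (1991), 1795--1807.

\bibitem[P1]{P1} K. J. Platt, Classifying the representation type of infinitesimal blocks of category $\caO_S$, Ph.D. thesis, University of Georgia, 2008.

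\bibitem[P2]{P2} K. J. Platt, Representation type of the blocks of category $\caO_S$ in types $F_4$ and $G_2$, J. Algebra 322 (2009), 3823--3838.

\bibitem[P3]{P3} K. J. Platt, Nonzero infinitesimal blocks of category $\caO_S$, Algebr. Represent. Theory 14 (2011), 665--689.

\bibitem[Ri]{Ri} C. M. Ringel, The category of modules with good filtrations over a quasi-hereditary algebra has almost split sequences, Math. Z. 208 (1991), 209--223.

\bibitem[R]{R} A. Rocha-Caridi, Splitting criteria for $\frg$-modules induced from a parabolic and the Bernstein--Gelfand--Gelfand resolution of a finite-dimensional, irreducible $\frg$-module, Trans. Amer. Math. Soc. 262 (1980), 335--366.

\bibitem[So]{So} W. Soergel, Kategorie $\caO$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe, J. Amer. Math. Soc. 3 (1990), 421--445.

\bibitem[X]{X} W. Xiao, Jantzen coefficients and blocks of category $\caO^\frp$, arXiv preprint, April 2020.

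\bibitem[XZ]{XZ} W. Xiao and A. Zhang, Jantzen coefficients and simplicity of parabolic Verma modules, J. Algebra 611 (2022).

\end{thebibliography}
\end{document}
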